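\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Lie}{\mathsf}
\newcommand{\lie}{\mathfrak}
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Khat}{\hat{\mathsf{K}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

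\title{Norm Continuity and the Lattice of Operator Ideals on a Flag Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuncken attached an ideal of operators $\cJ_S$ to each set $S$ of simple roots of a product of special unitary groups, and proved that $\cJ_S\cap\cJ_T=\cJ_{S\cup T}$. We give a proof, valid for every compact semisimple group, which uses only the Peter--Weyl theorem and the inverse function theorem. Membership of these ideals is a continuity condition along a subgroup, and this condition passes from two subgroups to the group that they generate.

The earlier proofs go through the `essential orthotypicality' of subgroups, which turns out not to be needed for this theorem. We also give a short proof of that property, and so recover the application to products of longitudinal pseudodifferential operators.
\end{abstract}

\section{Introduction}

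Let $A$ be a bounded operator on $L^2(S^1\times S^1)$, and let $U$ be the representation by translations. If $U(x,0)A$ and $U(0,y)A$ are norm-continuous in $x$ and $y$, then the triangle inequality shows that $U(x,y)A$ is jointly norm-continuous, and the Kolmogorov--Riesz criterion shows that $A$ is compact. In this article we show that the main theorem of \cite{Y1}, where the two coordinate fibrations of the torus are replaced by the fibrations of a flag variety, holds for nearly the same reason.

That theorem was motivated by the equivariant index theory of the Bernstein--Gelfand--Gelfand complex (see \cite{Y3}). For a compact semisimple group $\K$, each set $S$ of simple roots determines a subgroup $\K_S$, a fibration of the flag variety over $\K/\K_S$, and an ideal $\cJ_S$ in a certain $C^*$-algebra $\cA$. The assertion is that
\begin{equation}\label{main}
  \cJ_S\cap\cJ_T=\cJ_{S\cup T}
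\end{equation}
when $\K$ is a product of special unitary groups \cite[Theorem 8.4]{Y1}.

\bigskip

Yuncken deduces \eqref{main} from the following property of $\K_S$ and $\K_T$ inside $\K_{S\cup T}$.

\begin{definition}[\cite{Y1}]
Closed subgroups $\K_1,\K_2$ of a compact group $\G$ are \emph{essentially orthotypical} if, given irreducible representations $\sigma_i$ of $\K_i$ and $\epsilon>0$, the following holds in all but finitely many irreducible representations of $\G$: unit vectors $\xi_i$ in the $\sigma_i$-isotypical subspaces always satisfy $|\ip{\xi_1,\xi_2}|\leq\epsilon$.
\end{definition}

In \cite{Y1} this property is established by an induction on Dynkin diagrams and a long calculation in Gelfand--Tsetlin bases, a method later extended to $\SU_q(n)$ by Voigt and Yuncken \cite{VY}. The closest work to ours is \cite{Y2}, where Yuncken gives a geometric proof which covers all root systems. He writes a high power of a product of fibrewise smoothing operators as an integral over a product of subgroups. Sard's theorem and real-analyticity show that the multiplication map is a submersion almost everywhere, integration along its fibres gives approximating smooth kernels, and a $C^*$-algebraic argument removes the power.

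Our first observation is that \eqref{main} requires no information about such products. An operator $A\in\cA$ lies in $\cJ_S$ exactly when $U(k)A$ and $U(k)A^*$ are norm-continuous functions of $k\in\K_S$ (Lemma \ref{criterion}). Continuity along $\K_S$ and $\K_T$ implies continuity along $\K_{S\cup T}$ (Lemma \ref{generation}). These two short lemmas are the entire proof of the main theorem (Theorem \ref{meet}).

\bigskip

Essential orthotypicality has a second role in \cite{Y1}, which is to show that longitudinal pseudodifferential operators of negative order belong to $\cA$. So that this application is covered too, we prove the property afresh in Section \ref{sec:orth}. After rescaling and passing to a limit, the Lie algebra acts by commuting operators, and the proof comes down to the fact that the kernel and range of a skew-adjoint operator are orthogonal. Section \ref{sec:products} then gives the compactness of products. The main theorem does not depend on these last two sections.

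\begin{remark}
What is offered here is the proofs: the statements for general $\K$ can also be obtained by combining \cite{Y1} and \cite{Y2}. The tools have classical sources. Lemma \ref{criterion} is an operator form of the equivalence between equicontinuity and uniform decay of Fourier transforms, due to Pego \cite{Pego} (see \cite{Kumar} for compact groups). Lemma \ref{generation} uses the standard device from the proof of the Chow--Rashevskii and orbit theorems (see \cite{Sussmann}). The rescaling in Section \ref{sec:orth} is the usual semiclassical limit of representations (see, for instance, \cite{NV}), and Claim \ref{virial} is a version of the virial argument in commutator theory (compare \cite{Putnam}).
\end{remark}

\section{Semisimple groups and harmonic decompositions}

Throughout, $\K$ is a compact connected semisimple Lie group with maximal torus $\Lie{T}$ and simple roots $\Sigma$. Lie algebras are denoted by the corresponding Fraktur letters, and Haar measures have mass one.

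For $S\subseteq\Sigma$, let $\K_S$ be the closed connected subgroup whose complexified Lie algebra is the sum of $\lie{t}_\CC$ and the root spaces of the roots in the span of $S$. This Lie algebra is generated by $\lie{t}_\CC$ and the root spaces of $\pm\alpha$ for $\alpha\in S$. Consequently,
\begin{equation}\label{generate}
  \lie{k}_S\cup\lie{k}_T \text{ generates the Lie algebra } \lie{k}_{S\cup T}.
\end{equation}
We put $\cX=\K/\Lie{T}$ and $\cX_S=\K/\K_S$.

Let $U$ be a unitary representation of $\K$ on $\cH$. If $\sigma$ is an irreducible representation of a closed subgroup, $p_\sigma$ denotes the orthogonal projection onto its isotypical subspace. For a finite set $F\subseteq\Khat_S$, put $P_F=\sum_{\sigma\in F}p_\sigma$ and $P_F^\perp=1-P_F$. Limits in $F$ are taken over the finite subsets of $\Khat_S$, ordered by inclusion.

\begin{definition}
A \emph{harmonic $\K$-space} is a closed subspace $H$ of a unitary representation $\cH$ of $\K$ which is invariant under $p_\sigma$ for all $S\subseteq\Sigma$ and $\sigma\in\Khat_S$. We call $\cH$ the \emph{ambient representation}.
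\end{definition}

In \cite{Y1} the term is used for direct sums of weight spaces $\bigoplus_i p_{\mu_i}\cH_i$. These are included here, with ambient representation $\bigoplus_i\cH_i$, because $p_\sigma$ commutes with the action of $\Lie{T}\subseteq\K_S$. For the wider definition, compare \cite{VY}.

\section{$C^*$-algebras associated to the fibrations}

\begin{definition}[\cite{Y1}]
Let $A:H_1\to H_2$ be a bounded operator between harmonic $\K$-spaces, and consider the matrix $(p_\sigma Ap_\tau)_{\sigma,\tau\in\Khat_S}$. The operator is \emph{$S$-harmonically finite} if this matrix has finitely many nonzero entries, and \emph{$S$-harmonically proper} if each row and each column does. The norm closures of these two classes are denoted by $\cK_S$ and $\cA_S$, respectively.
\end{definition}

The spaces $H_1,H_2$ are left out of the notation. Both classes are closed under adjoints. A product of two proper operators is proper, and it is finite if either factor is finite. Thus $\cK_S$ is an ideal in $\cA_S$.

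The $S$-harmonically finite operators are those with $A=P_FAP_F$ for some $F$. Since $\|A-P_FAP_F\|\leq\|P_F^\perp A\|+\|P_F^\perp A^*\|$, it follows that
\begin{equation}\label{tails}
  A\in\cK_S \quad\Longleftrightarrow\quad \|P_F^\perp A\|\to0 \text{ and } \|P_F^\perp A^*\|\to0.
\end{equation}

The group need not preserve $H_2$, but $U(k)A$ makes sense as an operator into the ambient representation. So we may define
$$
  \ell_A(k)=\|U(k)A-A\| \qquad (k\in\K).
$$
Because $U$ is unitary, $\ell=\ell_A$ is a \emph{length function}, by which we mean a nonnegative function with
$$
  \ell(e)=0,\qquad \ell(g^{-1})=\ell(g),\qquad \ell(gh)\leq\ell(g)+\ell(h).
$$

\begin{lemma}\label{criterion}
A bounded operator $A$ between harmonic $\K$-spaces belongs to $\cK_S$ if and only if $\ell_A(k)\to0$ and $\ell_{A^*}(k)\to0$ as $k\to e$ in $\K_S$.
\end{lemma}

\begin{proof}
By \eqref{tails}, it is enough to show that $\|P_F^\perp A\|\to0$ if and only if $\ell_A(k)\to0$ as $k\to e$ in $\K_S$. The forward implication follows from
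$$
  \ell_A(k)\leq \|A\|\max_{\sigma\in F}\|\sigma(k)-1\|+2\|P_F^\perp A\| \qquad (k\in\K_S).
$$

For the converse, write $U(f)=\int_{\K_S}f(k)U(k)\,dk$ and let $\epsilon>0$. Choose a continuous $f\geq0$ on $\K_S$, of integral one, supported where $\ell_A<\epsilon$. Then $\|U(f)A-A\|\leq\epsilon$. By the Peter--Weyl theorem there is a finite sum $f'$ of matrix coefficients with $\|f-f'\|_\infty<\epsilon$. The operator $U(f')$ vanishes on all but finitely many isotypical subspaces, so for large $F$,
$$
  \|P_F^\perp A\|=\|P_F^\perp(A-U(f')A)\|\leq\epsilon+\epsilon\|A\|.
$$
Hence $\|P_F^\perp A\|\to0$.
\end{proof}

\section{Lattice of ideals}

\begin{definition}[\cite{Y1}]
Put $\cA=\bigcap_{T\subseteq\Sigma}\cA_T$ and $\cJ_S=\cK_S\cap\cA$.
\end{definition}

Each $\cJ_S$ is an ideal in $\cA$. We can now state the main theorem.

\begin{theorem}\label{meet}
Let $\K$ be any compact connected semisimple Lie group and let $S,T\subseteq\Sigma$. For operators between any two harmonic $\K$-spaces,
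$$
  \cK_S\cap\cK_T=\cK_{S\cup T} \qquad\text{and}\qquad \cJ_S\cap\cJ_T=\cJ_{S\cup T}.
$$
\end{theorem}

One more lemma is needed.

\begin{lemma}\label{generation}
Let $\ell$ be a length function on a Lie group $\G$, and let $\lie{s}$ be a subset of $\lie{g}$ which generates it as a Lie algebra. If $\ell(\exp tX)\to0$ as $t\to0$ for each $X\in\lie{s}$, then $\ell(g)\to0$ as $g\to e$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and put
$$
  W=\operatorname{span}\{\Ad(g)X : X\in\lie{s},\ \ell(g)<\epsilon\}.
$$
If $X,Y\in\lie{s}$ and $\ell(g)<\epsilon$, then $\ell(\exp(tY)g)<\epsilon$ for small $t$, and so $\Ad(\exp tY)\Ad(g)X\in W$. Differentiating at $t=0$ gives $[Y,W]\subseteq W$. Since $W$ also contains $\lie{s}$, it is all of $\lie{g}$.

We can therefore choose a basis of $\lie{g}$ of the form $Z_i=\Ad(g_i)X_i$, $i=1,\ldots,d$, with $X_i\in\lie{s}$ and $\ell(g_i)<\epsilon$. For small $t$,
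$$
  \ell(\exp tZ_i)=\ell\big(g_i\exp(tX_i)g_i^{-1}\big)<3\epsilon.
$$
By the inverse function theorem, the products $\exp(t_1Z_1)\cdots\exp(t_dZ_d)$ with all $t_i$ small cover a neighbourhood of $e$. On that neighbourhood $\ell\leq3d\epsilon$, and $d=\dim\G$ does not depend on $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meet}]
By \eqref{generate} and Lemma \ref{generation}, a length function tends to zero at $e$ along $\K_{S\cup T}$ if and only if it does so along both $\K_S$ and $\K_T$. Apply this to $\ell_A$ and $\ell_{A^*}$. Lemma \ref{criterion} then gives the first equality, and intersecting with $\cA$ gives the second.
\end{proof}

\section{Essential orthotypicality}\label{sec:orth}

The rest of the article shows that the ideals $\cJ_S$ contain the operators of geometric interest. The following proposition is due to Yuncken \cite{Y2}; we give a different proof.

\begin{proposition}\label{orthotypical}
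Let $\G$ be a compact connected Lie group, and let $\K_1,\K_2$ be closed subgroups whose Lie algebras generate $\lie{g}$. Then $\K_1$ and $\K_2$ are essentially orthotypical.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\sigma_i\in\Khat_i$, a number $\epsilon>0$, pairwise inequivalent nontrivial irreducible representations $(\pi_n,V_n)$ of $\G$, and unit vectors $\xi_{i,n}\in p_{\sigma_i}V_n$ with $|\ip{\xi_{1,n},\xi_{2,n}}|>\epsilon$.

Let $Y_1,\ldots,Y_d$ be an orthonormal basis of $\lie{g}$ for an invariant inner product. The Casimir operator $-\sum_j\pi_n(Y_j)^2$ is a scalar $c_n^2$, where $c_n>0$ is at least the length of the highest weight of $\pi_n$. Hence $c_n\to\infty$. From $\sum_j\|\pi_n(Y_j)v\|^2=c_n^2\|v\|^2$ we get $\|\pi_n(Y)\|\leq c_n|Y|$ for $Y\in\lie{g}$.

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $V$ be the ultraproduct of the $V_n$, that is, the Hilbert space obtained from the bounded sequences $(v_n)$, $v_n\in V_n$, and the semidefinite inner product $\lim_\omega\ip{v_n,w_n}$. The vectors $\xi_i=(\xi_{i,n})\in V$ satisfy $|\ip{\xi_1,\xi_2}|\geq\epsilon$. Bounded sequences of operators act termwise on $V$, so we have unitaries $U(g)=(\pi_n(g))$ and bounded skew-adjoint operators $s(Y)=(\pi_n(Y)/c_n)$, with $s$ linear in $Y$. They satisfy
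\begin{equation}\label{relations}
  [s(X),s(Y)]=0,\qquad U(g)s(Y)=s(\Ad(g)Y)U(g),\qquad \sum_j s(Y_j)^2=-1,
\end{equation}
the first because $\|\pi_n([X,Y])\|/c_n^2\leq|[X,Y]|/c_n\to0$. Note that $U$ need not be strongly continuous.

For $i=1,2$, consider the closed subspace
$$
  W_i=\{\zeta\in V : s(\lie{k}_i)\zeta=0, \text{ and } U(k)\zeta\to\zeta \text{ as } k\to e \text{ in } \K_i\}.
$$
It contains $\xi_i$, since for $X\in\lie{k}_i$ and $k\in\K_i$ we have
$$
  \|\pi_n(X)\xi_{i,n}\|\leq\|\sigma_i(X)\|, \qquad \|\pi_n(k)\xi_{i,n}-\xi_{i,n}\|\leq\|\sigma_i(k)-1\|.
$$
By the first two relations in \eqref{relations}, $W_i$ is invariant under every $s(Y)$. These operators are skew-adjoint, so they commute with the orthogonal projection $Q_i$ onto $W_i$.

\begin{claim}\label{virial}
If $\zeta\in W_i$ and $Y\in\lie{g}$ satisfy $s(Y)\zeta=0$, then $s([X,Y])\zeta=0$ for all $X\in\lie{k}_i$.
\end{claim}

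To see this, put $k_t=\exp tX$. Since $s(\Ad(k_t)Y)U(k_t)\zeta=U(k_t)s(Y)\zeta=0$,
$$
  s\Big(\frac{\Ad(k_t)Y-Y}{t}\Big)U(k_t)\zeta=-\frac1t\,s(Y)U(k_t)\zeta .
$$
As $t\to0$ the left-hand side converges to $s([X,Y])\zeta$, so this vector lies in the closure of the range of $s(Y)$. It also lies in the kernel of $s(Y)$, by commutativity. The kernel is orthogonal to the range, and the claim follows.

Now consider the subspace
$$
  \lie{n}=\{Y\in\lie{g}: s(Y)Q_1Q_2=0\}=\{Y\in\lie{g}: s(Y)Q_2Q_1=0\},
$$
where the two descriptions agree by taking adjoints. The range of $Q_1Q_2$ lies in $W_1$. So the first description gives $\lie{k}_1\subseteq\lie{n}$ and, by Claim \ref{virial}, $[\lie{k}_1,\lie{n}]\subseteq\lie{n}$. The second gives the same for $\lie{k}_2$. Therefore $\lie{n}=\lie{g}$, and
$$
  Q_1Q_2=-\sum_j s(Y_j)^2Q_1Q_2=0.
$$
Thus $\ip{\xi_1,\xi_2}=0$, a contradiction.
\end{proof}

To apply this we need a test for membership of $\cA_S$. It is part of the multiplier characterization in \cite[Section 6]{Y1}, and we include a proof.

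\begin{lemma}\label{proper}
Let $A$ be a bounded operator between harmonic $\K$-spaces. If $Ap_\sigma$ and $p_\sigma A$ are in $\cK_S$ for every $\sigma\in\Khat_S$, then $A\in\cA_S$.
\end{lemma}

\begin{proof}
List the isotypical projections for $\K_S$ as $p_1,p_2,\ldots$, and put $P_n=p_1+\cdots+p_n$. Given $\epsilon>0$, use \eqref{tails} to choose $n_j\geq j$ such that
$$
  R_j=P_{n_j}^\perp Ap_j+p_jAP_{n_j}^\perp
$$
has norm less than $2^{-j}\epsilon$. Subtracting $\sum_jR_j$ from $A$ deletes the matrix entries $p_iAp_j$ with $i>n_j$ and those with $j>n_i$; no entry is of both kinds. The result is $S$-harmonically proper and within $\epsilon$ of $A$.
\end{proof}

\begin{corollary}\label{projections}
Let $\sigma\in\Khat_S$ and $\tau\in\Khat_T$. On any harmonic $\K$-space, $p_\sigma p_\tau\in\cK_{S\cup T}$ and $p_\sigma\in\cJ_S$.
\end{corollary}

\begin{proof}
Decompose the ambient representation into irreducibles for $\G=\K_{S\cup T}$. The operator $p_\sigma p_\tau$ preserves each summand. By \eqref{generate} and Proposition \ref{orthotypical}, for each $\epsilon>0$ it has norm at most $\epsilon$ outside finitely many $\G$-isotypical subspaces. Hence $p_\sigma p_\tau\in\cK_{S\cup T}$.

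In particular, $p_\sigma p_\tau$ and its adjoint lie in $\cK_T$ for all $T$ and all $\tau\in\Khat_T$. Lemma \ref{proper} gives $p_\sigma\in\cA$, and $p_\sigma$ is $S$-harmonically finite.
\end{proof}

\section{Products of longitudinal pseudodifferential operators}\label{sec:products}

Give $L^2(\K)$ the right regular representation. A homogeneous Hermitian vector bundle $E$ over $\cX$ is a sum of homogeneous line bundles. So $L^2(\cX;E)$ is a finite direct sum of weight spaces $p_\mu L^2(\K)$, and in particular it is a harmonic $\K$-space.

We use one standard fact about a single fibration of a closed manifold: a longitudinal pseudodifferential operator of negative order is a limit, in operator norm on $L^2$, of fibrewise integral operators with smooth kernels (see \cite{MS}). The reduction to multiplication operators in the next proof follows \cite{Y1}.

\begin{lemma}\label{psido}
A longitudinal pseudodifferential operator on $E$ of negative order, tangent to the fibres of $\cX\to\cX_S$, belongs to $\cJ_S$.
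\end{lemma}

\begin{proof}
First let $M_f$ be multiplication by $f\in C(\K)$ on $L^2(\K)$, and put $B=M_fp_\tau$, where $\tau\in\Khat_T$. Since $U(k)M_f=M_{U(k)f}U(k)$, both $\ell_B(k)$ and $\ell_{B^*}(k)$ are at most
$$
  \|U(k)f-f\|_\infty+\|f\|_\infty\|\tau(k)-1\| \qquad (k\in\K_T).
$$
By Lemma \ref{criterion}, $M_fp_\tau\in\cK_T$, and so also $p_\tau M_f=(M_{\bar f}\,p_\tau)^*\in\cK_T$. As $T$ and $\tau$ are arbitrary, Lemma \ref{proper} gives $M_f\in\cA$.

It suffices to treat a fibrewise integral operator between two line bundles. This is the compression, to two weight spaces, of an operator on $L^2(\K)$ of the form
$$
  (Au)(k)=\int_{\K_S}a(k,kh)\,u(kh)\,dh,
$$
where $a$ is continuous on the compact set $\{(k,k'):k^{-1}k'\in\K_S\}$. Compression to weight spaces preserves $\cJ_S$, because their inclusions intertwine all the $p_\tau$. Since $\|A\|\leq\|a\|_\infty$, the Stone--Weierstrass theorem reduces us to the case $a(k,k')=f_1(k)f_2(k')$. Then $A=M_{f_1}p_\sigma M_{f_2}$, with $\sigma$ the trivial representation of $\K_S$, and this lies in $\cJ_S$ by Corollary \ref{projections}.
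\end{proof}

\begin{corollary}
For $i=1,\ldots,N$, let $A_i$ be a longitudinal pseudodifferential operator on $E$ of negative order, tangent to the fibres of $\cX\to\cX_{S_i}$. Then $A_1\cdots A_N\in\cJ_{S_1\cup\cdots\cup S_N}$. If $\bigcup_iS_i=\Sigma$, this product is a compact operator on $L^2(\cX;E)$.
\end{corollary}

\begin{proof}
By Lemma \ref{psido}, the product lies in each of the ideals $\cJ_{S_i}$, so Theorem \ref{meet} gives the first statement. For finite $F\subseteq\Khat$, the projection $P_F$ has finite rank on $L^2(\cX;E)$ by the Peter--Weyl theorem. Every element of $\cK_\Sigma$ on this space is therefore compact.
\end{proof}

\end{document}
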